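# Shift and Pool: Exact Confidence Intervals for Free Energies and Normalizing Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct confidence intervals for the logarithm of a ratio of normalizing constants, such as a free energy difference or a log Bayes factor, from independent draws. The usual intervals, based on Bennett's acceptance ratio and its multistate version, are justified asymptotically and can undercover without warning. Our interval has exactly the nominal coverage for every sample size and every number of intermediate states, with no assumption on moments or overlap. It is obtained by shifting the sample sizes by one random integer and conditioning on the pooled, unlabelled draws. We show that the interval attains the efficiency bound with the sharp constant, for chains of any length and for pooled designs with a growing number of states. For chains, we also show that it differs from Bennett's Wald interval by at most a constant times an observable quantity, which tells us when the usual standard error can be trusted.

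## 1 Introduction

Ratios of normalizing constants are central to statistical mechanics and to Bayesian model comparison. When both distributions can be sampled, the standard estimator is the acceptance ratio of Bennett (1976), known in statistics as optimal bridge sampling (Meng and Wong, 1996). When the two distributions are far apart, one inserts intermediate states. One then either adds Bennett's estimates along a chain, or pools all the draws in the multistate estimator, MBAR (Vardi, 1985; Geyer, 1994; Kong et al., 2003; Shirts and Chodera, 2008). The large-sample theory of these estimators is well understood (Gill et al., 1988).

Their error bars are less satisfactory. The normal approximation requires enough draws in the region where the distributions overlap, and that overlap is unknown. Hahn and Then (2010) identify this as the obstacle to a reliable confidence interval and propose a convergence measure. Micaletto and Vehtari (2025) ask when a reported bridge sampling estimate can be trusted, and calibrate a threshold by simulation. For importance sampling, Chatterjee and Diaconis (2018) prove that the empirical variance is an unreliable diagnostic.

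Several rigorous results are available. Grosse et al. (2015) bracket the target by Markov's inequality, with a margin that does not shrink to zero. The method of Huber and Schott (2014) has an exactly known error distribution, but needs adaptive sampling from a continuum of states. For two states, a test for a bounded mean (for instance, Vlassis and Thomas, 2026) can be applied to the bridge identity and gives a conservative interval. The closest work is Micaletto (2026), who proves finite-sample deviation bounds for Bennett's estimator in terms of the overlap, without moment conditions. That paper also considers normal approximation, minimax lower bounds and effective resistances. To our knowledge, the following question has remained open.

*Is there an interval whose coverage is correct for all distributions, all sample sizes and any number of states, and which is as short as the asymptotic theory permits?*

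In this paper, we answer this question affirmatively. Our *shift-and-pool* interval always has coverage exactly $1-\alpha$. It is efficient under conditions that allow arbitrarily many links in a chain and cost only a logarithm of the number of states in a pooled design.

The method rests on a simple observation. With fixed sample sizes, the distribution of the labels given the pooled draws is free of all the normalizing constants. Now move a random number $J$ of draws from one end state to the other. The conditional distribution of $J$ is then a one-parameter exponential family, and its parameter is the target.

Some ingredients are classical. The likelihood of an unlabelled sample is a permanent (Vaughan and Venables, 1972); see McCullagh (2014) for approximations of permanents and Han and Niles-Weed (2024) for shuffled samples. With two states and labels assigned by coin flips, conditioning gives the exact test for a logistic intercept (Cox, 1958), which is inefficient here. Our use of a single shift with a wide, flat distribution is what gives efficiency and handles any number of states.

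The rest of the article is organized as follows. Section 2 describes the method and its coverage. Section 3 gives upper and lower bounds on the width and a comparison with the Wald interval. Section 4 discusses applications, and Section 5 concludes. All proofs are in the supplement, whose sections are prefixed with "S."

## 2 The Shift-and-Pool Interval

### 2.1 The model

There are $L\ge1$ independent *pools*. Pool $\ell$ has a $\sigma$-finite measure $\mu_\ell$ and known functions $q_{\ell0},\dots,q_{\ell K_\ell}\ge0$, with $K_\ell\ge1$. Its $k$-th *state* is the distribution

$$
P_{\ell k}=\frac{q_{\ell k}\,\mu_\ell}{Z_{\ell k}},\qquad Z_{\ell k}=\int q_{\ell k}\,d\mu_\ell\in(0,\infty).
$$

As in Kong et al. (2003), the measures $\mu_\ell$ are treated as unknown. The target is

$$
\theta=\sum_{\ell=1}^L\log\frac{Z_{\ell1}}{Z_{\ell0}}.
$$

States $0$ and $1$ are the ends of a pool, and the others are intermediate. The case $L=1$ is the multistate model. We call the case $K_1=\dots=K_L=1$ a *chain*.

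Fix sample sizes $n_{\ell k}\ge1$, put $n_*=\min_\ell\min\{n_{\ell0},n_{\ell1}\}$, and choose an integer $1\le m\le n_*$. For $|j|\le m$, the shifted sizes are

$$
N_{\ell0}(j)=n_{\ell0}-j,\qquad N_{\ell1}(j)=n_{\ell1}+j,\qquad N_{\ell k}(j)=n_{\ell k}\quad(k\ge2).
$$

The total $M_\ell=\sum_kN_{\ell k}(j)$ does not depend on $j$. Throughout, $\alpha\in(0,1)$, $z=\Phi^{-1}(1-\alpha/2)$, and $C$ is an absolute constant that may change from line to line.

### 2.2 The method and its coverage

**Algorithm 1 (shift and pool).**

1. Independently draw $J$ uniformly from $\{-m,\dots,m\}$ and $U$ uniformly from $[0,1]$.
2. Take $N_{\ell k}(J)$ independent draws from each $P_{\ell k}$. Call the draws in pool $\ell$, without their labels, $X_{\ell1},\dots,X_{\ell M_\ell}$.
3. For $|j|\le m$, let $h_{\ell j}$ be the average of $\prod_iq_{\ell k_i}(X_{\ell i})$ over all sequences $(k_1,\dots,k_{M_\ell})$ in which each $k$ appears $N_{\ell k}(j)$ times. Put $h_j=\prod_\ell h_{\ell j}$.
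4. For $t\in\mathbb R$, set
$$
\pi^t_j=\frac{h_je^{-jt}}{\sum_{|i|\le m}h_ie^{-it}},\qquad F(t)=\sum_{j<J}\pi_j^t+U\pi_J^t.
$$
5. Return $[\hat\theta_-,\hat\theta_+]$, where
$$
\hat\theta_-=\inf\{t:F(t)\ge\alpha/2\},\qquad \hat\theta_+=\sup\{t:F(t)\le1-\alpha/2\}.
$$

The endpoints can be infinite, for instance when the draws reveal no overlap. The following result is proved in Section S.1.

**Theorem 1.** *For all pools, states, measures and sample sizes,*

$$
\mathbb P(\theta<\hat\theta_-)=\mathbb P(\theta>\hat\theta_+)=\alpha/2.
$$

The same proof shows that $\inf\{t:F(t)\ge1/2\}$ is an exactly median unbiased estimator of $\theta$.

Each log ratio $R_j=\log(h_{j+1}/h_j)$ with $j$ near $J$ is an estimate of $\theta$. The next lemma, also proved in Section S.1, places the interval within a small distance of the range of these estimates.

**Lemma 1.** *The sequence $(h_j)$ is log-concave and its support is an interval. If $1\le r\le m-|J|$ and $h_{J-r},h_{J+r}>0$, then*

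$$
R_{J+r-1}-\frac{\log(2/\alpha)}{r}\ \le\ \hat\theta_-\ \le\ \hat\theta_+\ \le\ R_{J-r}+\frac{\log(2/\alpha)}{r}.
$$

**Remark 2.1 (computation).** Up to multinomial factors, the $h_{\ell j}$ are coefficients of the polynomial $\prod_i\sum_ky_kq_{\ell k}(X_{\ell i})$. A two-state pool therefore takes $O(M_\ell^2)$ arithmetic operations, and the cost is polynomial for any fixed number of states. In general, $M_\ell!\,h_{\ell j}$ is the permanent of a nonnegative matrix, which can be approximated in randomized polynomial time (Jerrum et al., 2004). Relative errors of at most $\delta$ change $F$, and hence the coverage, by $O(\delta)$.

**Remark 2.2 (stored draws).** If $n_{\ell k}+m$ draws from each end state are already available, step 2 simply uses the first $N_{\ell k}(J)$ of them.

## 3 Width of the Interval

We present three results.

1. Theorem 2 bounds the width and gives the limiting behavior of the endpoints.
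2. Theorem 3 gives matching lower bounds for all valid procedures.
3. Theorem 4 compares the interval with Bennett's Wald interval on each data set.

### 3.1 The benchmark

In Sections 3.1–3.3, we assume that each pool is connected when we join every two states that are not mutually singular. Consider one pool and drop the index $\ell$. For sizes $n=(n_k)$ and a vector $c$ with $\sum_kc_k=0$, define

$$
V(c;n)=\sup_{\varphi\text{ bounded}}\Big\{2\sum_kc_kP_k\varphi-\sum_kn_k\operatorname{Var}_{P_k}(\varphi)\Big\}.\tag{1}
$$

Write $V_{\ell k}$ for $V(e_k-e_0;n)$ in pool $\ell$, where $e_k$ is the $k$-th unit vector. This is the usual asymptotic variance of the multistate estimator of $\log(Z_{\ell k}/Z_{\ell0})$. For two states with densities $p_0,p_1$, it is Bennett's variance

$$
\Big(\int\frac{n_0p_0\,n_1p_1}{n_0p_0+n_1p_1}\,d\mu\Big)^{-1}-\frac1{n_0}-\frac1{n_1}.
$$

With $B_\ell=1+\lceil\log(K_\ell+1)\rceil$, put

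$$
V=\sum_\ell V_{\ell1},\qquad
\Gamma=\sum_\ell B_\ell\max_kV_{\ell k}+\max_{\ell,k}\frac{B_\ell}{n_{\ell k}},\qquad
\varepsilon=\max\Big\{\sqrt\Gamma,\frac m{n_*}\Big\}.
$$

Thus $V$ is the benchmark variance for $\theta$. For a chain, $\Gamma=2V+2/n_*$ whatever the number of links. For a single pool, $\Gamma$ is small when all the variances $V_{1k}$ and all the reciprocal sample sizes are small compared with $1/\log(K_1+1)$.

### 3.2 Upper bounds

Limits are taken along arbitrary sequences of problems. The pools, states, distributions and sample sizes may all vary, while $\alpha$ is fixed.

**Theorem 2.**

*(a) Suppose $\varepsilon\le1/8$, and let $\Delta=\sqrt V+1/m$. For every $\delta\in(0,1)$,*

$$
\mathbb P\Big(\max_\pm|\hat\theta_\pm-\theta|>\frac{C\Delta}{\delta^2}\log\frac4{\alpha\delta}\Big)\le3\delta+C\Delta.
$$

*(b) If $\varepsilon\to0$ and $m\sqrt V\to\infty$, then there are random variables $G$, converging in distribution to $N(0,1)$, such that*

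$$
\hat\theta_\pm=\theta+\sqrt V\,\big(G\pm z+o_P(1)\big).
$$

*In particular, the width is $2z\sqrt V\,(1+o_P(1))$.*

A suitable $m$ exists in part (b) whenever $\Gamma\to0$ and $n_*\sqrt V\to\infty$. For a fixed problem with $V>0$ and proportional sample sizes, $m=\lfloor n_*^{3/4}\rfloor$ works.

The interval is short when the unlabelled draws say little about $J$. Let $Q_j$ be the distribution of the data given $J=j$, after each pool has been put in uniformly random order, and write $\mathbb E_j$ for expectation given $J=j$. Let $\|\nu\|=\sup_{|f|\le1}\int f\,d\nu$. Theorem 2 is derived in Section S.4 from the following expansion, which is proved in Section S.3.

**Proposition 1.** *Suppose $\varepsilon\le1/8$. There are a number $V'\in[V,V/(1-3\varepsilon)]$ and a function $S$ of the unlabelled draws, neither depending on $j$, such that $\mathbb E_j(S-jV')^2\le CV$ for $|j|\le m$, and*

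$$
\big\|Q_{j+1}-(1+S-jV')\,Q_j\big\|\le C\sqrt{\varepsilon V}\qquad(-m\le j<m).
$$

The proof splits the draws into batches and uses each batch to remove the error left by the previous one. This is reminiscent of higher-order influence functions (Robins et al., 2008). The error contracts geometrically, so the number of states enters only through its logarithm.

### 3.3 Lower bounds

The next theorem, proved in Section S.5, uses the classical change-of-measure argument. It applies to every sequence of problems satisfying its conditions, so it is stronger than a worst-case bound.

**Theorem 3.** *Fix the functions $q_{\ell k}$. Let $\bar\theta$ be a possibly randomized function of $n_{\ell k}$ labelled draws from each state. Suppose $\mathbb P(\bar\theta<\theta)\le\alpha/2$ for every choice of the measures $\mu_\ell$.*

*(a) If $V\to0$ and $n_*\sqrt V\to\infty$, then for every $t\ge0$,*

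$$
\limsup\,\mathbb P\big(\bar\theta\le\theta+t\sqrt V\big)\le\Phi(t-z).
$$

*(b) If $q_{\ell1}/\sum_{k\ne1}q_{\ell k}$ is unbounded for some $\ell$, then for every $t\ge0$,*

$$
\mathbb P\big(\bar\theta<\theta+t/n_{\ell1}\big)\le e^t\alpha/2.
$$

*The symmetric statements hold for lower limits, with states $0$ and $1$ exchanged.*

By Theorem 2(b), $\hat\theta_+$ attains the bound in (a) for every $t$. Giving a competitor the $n_{\ell k}+m$ draws of Remark 2.2 changes $V$ only by a factor $1+O(m/n_*)$, so it does not affect this conclusion. Part (b) shows that a term of order $1/n_*$ is unavoidable in general, and Theorem 2(a) with $m=\lfloor n_*/8\rfloor$ attains the order $\sqrt V+1/n_*$.

### 3.4 Comparison with the Wald interval

Consider a chain. In a given link, with draws $X_1,\dots,X_M$, put

$$
s_i(\lambda)=\frac{q_1(X_i)}{q_1(X_i)+e^\lambda q_0(X_i)}.
$$

Let $\lambda(y)$ solve $\sum_is_i(\lambda)=y$, and let $\sigma^2(y)=\sum_is_i(1-s_i)$ at this solution. Define

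$$
\vartheta(y)=\lambda(y)+\log\frac y{M-y},\qquad v(y)=\frac1{\sigma^2(y)}-\frac1y-\frac1{M-y}.\tag{2}
$$

At $y=N_{\ell1}(J)$, these are Bennett's estimate and its standard variance estimate (Shirts et al., 2003). Let $\hat\Theta$ and $\hat V$ be their sums over the links. We set $\hat V=\infty$ if some link has no solution with $\sigma^2>0$.

The Wald interval $\hat\Theta\pm z\hat V^{1/2}$ has worst-case coverage zero at every sample size. To see this, take one link on $[0,1]$ with $q_0(x)=1-x$, $q_1(x)=x$ and $\mu=\delta_{1/2}+a\delta_1$, so that $\theta=\log(1+2a)>0$. With probability $e^{-N_1\theta}$, all draws equal $1/2$ and the Wald interval is $\{0\}$. This probability tends to one as $a\downarrow0$.

The following result, proved in Section S.6, shows that a second-order correction repairs the interval.

**Theorem 4.** *There is a constant $C_\alpha$, depending only on $\alpha$, with the following property. For every chain and every data set with*

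$$
\omega:=\hat V+\frac2{m-|J|}\le\frac1{C_\alpha},
$$

*we have*

$$
\Big|\hat\theta_\pm-\big(\hat\Theta\pm z\hat V^{1/2}\big)\Big|\le C_\alpha\,\omega.
$$

Suppose, then, that we report $\hat\Theta\pm(z\hat V^{1/2}+C_\alpha\omega)$ when $\omega\le1/C_\alpha$, and the whole line otherwise. Under the shifted design, Theorems 1 and 4 give this interval coverage at least $1-\alpha$ for every chain. The empirical variance is therefore a valid convergence diagnostic for sampling in both directions, in contrast with importance sampling.

## 4 Applications

### 4.1 Nonequilibrium work measurements

Let $P_0$ be the distribution of the work in a forward experiment, and $P_1$ that of the negative work in the reverse experiment, in thermal units. The relation of Crooks (2000) states that $dP_1/dP_0(w)=e^{\Delta F-w}$. Our model applies with $\mu=P_0$, $q_0=1$ and $q_1(w)=e^{-w}$, so that $\theta=-\Delta F$. Algorithm 1 needs only the measured work values. A transformation carried out in independent stages is a chain.

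### 4.2 Marginal likelihoods

Let $q_0$ be a normalized proposal density and $q_1$ an unnormalized posterior density. Then $\theta$ is the log marginal likelihood. A log Bayes factor uses two pools, with the ends of the second exchanged. Forward and reverse runs of annealed importance sampling (Grosse et al., 2015) form a two-state pool on path space.

### 4.3 Umbrella sampling and biased sampling

Here $L=1$, and the normalizing constants of the intermediate states are nuisance parameters. Theorem 1 eliminates them exactly, even with one draw per intermediate state. Theorem 2(b) gives efficiency without requiring a normal approximation for the multistate estimator.

## 5 Conclusions and Future Directions

Randomizing one integer in the design makes exact inference possible for ratios of normalizing constants. The resulting interval is valid without regularity conditions and is efficient for long chains and for many pooled states.

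Three limitations remain. First, we assume independent draws from the stated distributions, so correlated Markov chain output is not covered. Second, Theorem 2 requires $\Gamma$ to be small. We do not know the optimal width outside this regime, or whether the factor $\log K_\ell$ can be removed. Third, we have not computed the constant in Theorem 4, so in practice one should use Algorithm 1 directly.

---

# Supplement

## S.1 Proofs of Theorem 1 and Lemma 1

*Proof of Theorem 1.* Put each pool in uniformly random order, which does not change the $h_j$. Since

$$
\prod_{\ell,k}Z_{\ell k}^{N_{\ell k}(j)}=e^{j\theta}\prod_{\ell,k}Z_{\ell k}^{n_{\ell k}},
$$

the density of $Q_j$ with respect to $\bigotimes_\ell\mu_\ell^{\otimes M_\ell}$ is $h_je^{-j\theta}/\prod_{\ell,k}Z_{\ell k}^{n_{\ell k}}$. By Bayes' rule, the distribution of $J$ given the shuffled data is $\pi^\theta$. Hence $F(\theta)$ is a randomized probability integral transform, and it is uniform on $[0,1]$.

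The function $F(t)$ is the mean under $\pi^t$ of a fixed nonincreasing function of $j$. Its derivative is minus the covariance of that function with $j$, so $F$ is continuous and nondecreasing. Therefore $\{\theta<\hat\theta_-\}=\{F(\theta)<\alpha/2\}$ and $\{\theta>\hat\theta_+\}=\{F(\theta)>1-\alpha/2\}$. Both events have probability $\alpha/2$. ∎

*Proof of Lemma 1.* The Alexandrov–Fenchel inequality for permanents (Egorychev, 1981) states that

$$
\operatorname{per}(u,v,W)^2\ge\operatorname{per}(u,u,W)\operatorname{per}(v,v,W)
$$

for nonnegative columns $u,v$ and a nonnegative matrix $W$ of remaining columns. The number $M_\ell!\,h_{\ell j}$ is the permanent of the matrix in which the column $(q_{\ell k}(X_{\ell i}))_i$ is repeated $N_{\ell k}(j)$ times. Thus $h_{\ell j}^2\ge h_{\ell,j-1}h_{\ell,j+1}$.

If all entries are positive, it follows that $h_j^{a+b}\ge h_{j-a}^bh_{j+b}^a$ for positive integers $a,b$. This inequality extends to nonnegative entries by continuity, which proves the first claim.

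Suppose $s=t-R_{J-r}>\log(2/\alpha)/r$. By log-concavity, $\pi^t_{j+1}\le e^{-s}\pi_j^t$ for all $j\ge J-r$. Hence $\sum_{j\ge J}\pi^t_j\le e^{-sr}<\alpha/2$. This gives $F(t)>1-\alpha/2$, so $\hat\theta_+\le t$. The lower bound is symmetric. Finally, every $t<\hat\theta_-$ has $F(t)<\alpha/2$ and hence $t\le\hat\theta_+$. ∎

## S.2 A formula for the variance

We work in one connected pool. It follows from (1), by rescaling $\varphi$, that

$$
V(c;n')\le V(c;n)/\rho\qquad\text{if }n'_k\ge\rho n_k\text{ for all }k.\tag{E.1}
$$

**Lemma S.1.** *For each $c$ with $\sum_kc_k=0$, there is a bounded function $\varphi_c$, linear in $c$, such that*

$$
\sum_kn_k(\varphi_c-P_k\varphi_c)\,P_k=\sum_kc_kP_k\tag{E.2}
$$

*as signed measures. Moreover,*

$$
V(c;n)=\sum_kn_k\operatorname{Var}_{P_k}(\varphi_c)=\sum_kc_kP_k\varphi_c,\tag{E.3}
$$

*so $V(\cdot\,;n)$ is a quadratic form. For $c=e_1-e_0$, the values of $\varphi_c$ lie in an interval of length $V(c;n)+1/n_0+1/n_1$.*

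*Proof.* Let $p_k=q_k/Z_k$ and $a_k=n_kp_k/\sum_ln_lp_l$. Where the denominator vanishes, put $a_0=1$ and the other $a_k=0$. The weights $w_{kl}=n_kP_ka_l$ are symmetric and define a connected graph. Hence the equations

$$
\sum_lw_{kl}(\psi_k-\psi_l)=c_k
$$

have a unique solution with $\psi_0=0$.

Put $\varphi_c=\sum_k\psi_ka_k$. The equations say that $P_k\varphi_c=\psi_k-c_k/n_k$. We also have $\varphi_c\sum_kn_kp_k=\sum_k\psi_kn_kp_k$. These two facts give (E.2).

Integrating a bounded $\varphi$ against (E.2) gives $\sum_kc_kP_k\varphi=\sum_kn_k\operatorname{Cov}_{P_k}(\varphi_c,\varphi)$. Completing the square in (1) proves (E.3).

For $c=e_1-e_0$, the maximum principle gives $0\le\psi_k\le\psi_1$, so $0\le\varphi_c\le\psi_1$. By (E.3), $V(c;n)=\psi_1-1/n_0-1/n_1$. ∎

Here $\psi_1$ is the effective resistance between states $0$ and $1$ for the conductances $w_{kl}$.

## S.3 Proof of Proposition 1

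Fix $-m\le j<m$. Steps 1–4 concern a single pool, and we omit $\ell$ where possible. Put

$$
\rho_\ell=\frac{2B_\ell}\varepsilon\max_kV_{\ell k}.
$$

Since $\Gamma\le\varepsilon^2$, we have $\sum_\ell\rho_\ell\le2\varepsilon\le1/4$ and $\varepsilon n_k/B\ge8$.

**Step 1: batches.** Let $X$ be a labelled sample with sizes $N(j)-e_0$. Adding a draw from $P_0$ gives the sizes $N(j)$, and adding a draw from $P_1$ gives $N(j+1)$.

The sample $X$ has at least $(1-\varepsilon)n_k$ draws from state $k$, so it contains disjoint batches $0,1,\dots,B$ with sizes

$$
n_k^0=\lfloor(1-2\varepsilon)n_k\rfloor\ge(1-3\varepsilon)n_k,\qquad
n_k^b=\Big\lfloor\frac{\varepsilon n_k}B\Big\rfloor\ge\frac{\varepsilon n_k}{2B}\quad(1\le b\le B).
$$

Put $V'_\ell=V(e_1-e_0;n^0)$ and $V'=\sum_\ell V'_\ell$. By (E.1), $V\le V'\le V/(1-3\varepsilon)$.

**Step 2: a contracting recursion.** Start with $c^0=e_1-e_0$. Given $c^b$, let $\varphi^b$ be the function of Lemma S.1 for the vector $c^b$ and the sizes $n^b$. Write $k_i$ for the label of $X_i$, and define

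$$
\gamma_k^b=\sum_{\substack{i\in\text{batch }b\\k_i=k}}\big(\varphi^b(X_i)-P_k\varphi^b\big),\qquad
S_b=\sum_k\gamma^b_k,\qquad
c^{b+1}=\sum_k\gamma^b_k(e_k-e_0).
$$

The vector $c^b$ depends only on the batches before $b$. Given those batches, the $\gamma_k^b$ are independent and centered. Thus the $S_b$ are martingale differences, and (E.3) gives

$$
v_b:=\mathbb ES_b^2=\mathbb E\sum_k(\gamma_k^b)^2=\mathbb E\,V(c^b;n^b),\qquad v_0=V'_\ell.
$$

When we expand the quadratic form $V(c^{b+1};n^{b+1})$, the cross terms have mean zero. Using (E.1), for $b<B$,

$$
v_{b+1}=\sum_k\mathbb E(\gamma_k^b)^2\;V(e_k-e_0;n^{b+1})\le\rho_\ell v_b.\tag{E.4}
$$

Since $\rho_\ell<1/e$ and $B-1\ge\log(K+1)$, the Cauchy–Schwarz inequality yields

$$
\mathbb E\|c^{B+1}\|_1\le2\sqrt{(K+1)\rho_\ell^BV'_\ell}\le2\sqrt{\rho_\ell V'_\ell}=:\eta_\ell.\tag{E.5}
$$

**Step 3: exchanging draws.** Let $f$ be a bounded symmetric function of $M$ points. For a possibly random vector $c$, write

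$$
I(c)=\mathbb E\sum_kc_k\int f(X,y)\,P_k(dy).
$$

Then $\mathbb E_{j+1}f-\mathbb E_jf=I(c^0)$. By (E.2),

$$
I(c^b)=\sum_{i\in\text{batch }b}\mathbb E\int\big(\varphi^b(y)-P_{k_i}\varphi^b\big)f(X,y)\,P_{k_i}(dy).
$$

In the $i$-th term, $y$ and $X_i$ have the same distribution, $\varphi^b$ is determined by the earlier batches, and $f$ is symmetric. We may therefore exchange $y$ and $X_i$, which replaces $\varphi^b(y)$ by $\varphi^b(X_i)$. This gives

$$
I(c^b)=I(\gamma^b)=I(S_be_0)+I(c^{b+1})=\mathbb E_j[S_bf]+I(c^{b+1}).
$$

Let $T_\ell$ be the conditional expectation under $\mathbb E_j$ of $\sum_{b=0}^BS_b$, given the shuffled pool. Let $Q_j^\ell$ be the distribution of that pool. Exchangeable measures are determined by symmetric test functions, so summing over $b$ and using (E.5) gives

$$
\big\|Q^\ell_{j+1}-(1+T_\ell)Q_j^\ell\big\|\le\eta_\ell.\tag{E.6}
$$

By (E.4), $\mathbb E_jT_\ell=0$ and $\mathbb E_jT_\ell^2\le\frac43V'_\ell$.

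**Step 4: the leading term.** The function $\varphi^0$ is nonrandom and does not depend on $j$. Summing over the whole pool, put

$$
S^\ell=\sum_{i=1}^M\varphi^0(X_i)-\sum_kn_kP_k\varphi^0.
$$

By (E.3), $P_1\varphi^0-P_0\varphi^0=V'_\ell$. Hence, when $J=j$,

$$
S^\ell-jV'_\ell=\sum_{i=1}^M\big(\varphi^0(X_i)-P_{k_i}\varphi^0\big).
$$

The terms in batch $0$ sum to $S_0$. There are at most $C\varepsilon n_k^0$ other terms with label $k$, so the other terms have total variance at most $C\varepsilon V'_\ell$. In particular, $\mathbb E_j(S^\ell-jV'_\ell)^2\le CV'_\ell$, and this also holds for $j=m$.

Since $S^\ell$ is a function of the shuffled pool, Jensen's inequality and (E.4) give

$$
\mathbb E_j\big(T_\ell-S^\ell+jV'_\ell\big)^2\le C(\rho_\ell+\varepsilon)V'_\ell\le C\varepsilon V'_\ell.\tag{E.7}
$$

**Step 5: combining the pools.** Put $S=\sum_\ell S^\ell$. Independence gives $\mathbb E_j(S-jV')^2\le CV$.

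By the Cauchy–Schwarz inequality, $\sum_\ell\eta_\ell\le2\sqrt{2\varepsilon V'}\le1$. Expanding the product around the probability measures $Q_{j+1}^\ell$ and using (E.6), we obtain

$$
\Big\|Q_{j+1}-\prod_\ell(1+T_\ell)\,Q_j\Big\|\le\prod_\ell(1+\eta_\ell)-1\le C\sqrt{\varepsilon V}.
$$

Let $u=\sum_\ell\mathbb E_jT_\ell^2$, so that $u\le\frac43V'\le1$. Products of distinct $T_\ell$ are orthogonal, and hence

$$
\mathbb E_j\Big(\prod_\ell(1+T_\ell)-1-\sum_\ell T_\ell\Big)^2\le e^u-1-u\le u^2\le C\varepsilon V,
$$

where we used $V\le\varepsilon^2$. Finally, the differences in (E.7) are independent and centered, so

$$
\mathbb E_j\Big(\sum_\ell T_\ell-S+jV'\Big)^2\le C\varepsilon V.
$$

The last three displays prove the proposition. ∎

## S.4 Proof of Theorem 2

Write $\pi=\pi^\theta$, extended by zero outside $\{-m,\dots,m\}$. Multiplying the marginal distribution of the shuffled data by $\pi_j$ gives $Q_j/(2m+1)$. Therefore, for functions $g_j$ of the data,

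$$
\mathbb E\sum_{j\in\mathbb Z}|\pi_{j+1}-g_j\pi_j|
=\frac{1+\mathbb E_m|g_m|+\sum_{j=-m}^{m-1}\|Q_{j+1}-g_jQ_j\|}{2m+1}.\tag{E.8}
$$

**Part (a).** Let $p=\max_j\pi_j$, so that $2p\le\sum_j|\pi_{j+1}-\pi_j|$. Proposition 1 implies $\|Q_{j+1}-Q_j\|\le C\sqrt V$. Taking $g_j=1$ in (E.8) gives $\mathbb Ep\le C\Delta$.

Given the data, each of the events $\{\sum_{j<J}\pi_j<\delta\}$ and $\{\sum_{j>J}\pi_j<\delta\}$ has probability at most $\delta+p$. Together with Markov's inequality, this shows that, outside an event of probability $3\delta+C\Delta$, both sums are at least $\delta$ and $p\le C\Delta/\delta$.

In that case, let $r=\lfloor\delta/(2p)\rfloor$. Then $\sum_{j\le J-r-1}\pi_j\ge\delta/2$. Since $\pi_j^{\theta+s}\propto\pi_je^{-js}$, for $s>0$ we have

$$
\sum_{j\ge J}\pi_j^{\theta+s}\le\frac2\delta e^{-s(r+1)}\le\frac2\delta e^{-s\delta/(2p)}.
$$

It follows that $\hat\theta_+\le\theta+(2p/\delta)\log(4/(\alpha\delta))$. The symmetric bound holds for $\hat\theta_-$, and $\hat\theta_-\le\hat\theta_+$. This proves (a).

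**Part (b).** Let $\tau=\sqrt{V'}$ and $\xi_j=(jV'-S)/\tau$. Then $\tau\to0$, $\tau/\sqrt V\to1$ and $\xi_{j+1}=\xi_j+\tau$. Put

$$
D=\frac1\tau\sum_j\big|\pi_{j+1}-(1-\tau\xi_j)\pi_j\big|.
$$

By (E.8) and Proposition 1, $\mathbb ED\le C\sqrt\varepsilon+C/(m\tau)\to0$.

Let $g$ be $1$-Lipschitz and let $W\sim N(0,1)$. Stein's equation $f'(x)-xf(x)=g(x)-\mathbb Eg(W)$ has a solution with $\|f\|_\infty\le2$ and $\|f''\|_\infty\le2$ (Chen et al., 2011, Lemma 2.4). Summation by parts gives

$$
\sum_jf(\xi_j)\big\{\pi_{j+1}-(1-\tau\xi_j)\pi_j\big\}
=\sum_j\pi_j\big\{f(\xi_j-\tau)-f(\xi_j)+\tau\xi_jf(\xi_j)\big\}.
$$

By Taylor's theorem, $|\sum_j\pi_jg(\xi_j)-\mathbb Eg(W)|\le2D+\tau$. Thus the random distribution $\nu=\sum_j\pi_j\delta_{\xi_j}$ converges in probability to $N(0,1)$ in the Wasserstein distance. By Lemma 1, $\nu$ is log-concave on its lattice.

We next use a deterministic fact. Suppose log-concave lattice distributions, with spans tending to zero, converge weakly to $N(0,1)$. Then their tilts by $e^{-ax}$ converge weakly to $N(-a,1)$.

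To see this, recall that the tail sums of a log-concave sequence are log-concave. The slope of the log upper tail between lattice points near $0$ and near $x_0$ converges to $x_0^{-1}\log(2\Phi(-x_0))$, and it bounds all later slopes from above. This limit tends to $-\infty$ as $x_0\to\infty$. The lower tail is treated in the same way. Hence $e^{-ax}$ is uniformly integrable, and the fact follows.

The distribution $\pi^{\theta+a\tau}$ corresponds to the tilt of $\nu$ by $e^{-ax}$. Weak convergence to a continuous limit implies uniform convergence of distribution functions. So, for each fixed $a$,

$$
F(\theta+a\tau)=\Phi(\xi_J+a)+o_P(1).
$$

At $a=0$ the left side is uniform, so $G=-\xi_J$ converges in distribution to $N(0,1)$. By monotonicity, the display holds uniformly on compact sets of $a$. Since $\xi_J$ is tight, we may invert it at the levels $\alpha/2$ and $1-\alpha/2$ to obtain $\hat\theta_\pm=\theta+\tau(G\pm z+o_P(1))$. ∎

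## S.5 Proof of Theorem 3

**Part (a).** Let $\varphi_\ell$ be the function of Lemma S.1 for $c=e_1-e_0$ in pool $\ell$. Its oscillation is at most $V+2/n_*=o(\sqrt V)$. Fix $u>t$ and put $\beta=u/\sqrt V$. Consider the measures $\mu'_\ell=e^{\beta\varphi_\ell}\mu_\ell$, with target $\theta'$ and sampling distribution $\mathbb P'$. Uniformly in $\ell$ and $k$,

$$
\log P_{\ell k}e^{\beta\varphi_\ell}=\beta P_{\ell k}\varphi_\ell+\tfrac12\beta^2\operatorname{Var}_{P_{\ell k}}(\varphi_\ell)\,(1+o(1)).
$$

By (E.3),

$$
\theta'-\theta=\beta V+O(\beta^2V/n_*)=(u+o(1))\sqrt V,
\qquad
\log\frac{d\mathbb P'}{d\mathbb P}=uG-\frac{u^2}2+o(1),
$$

where $G=V^{-1/2}\sum_{\ell,i}(\varphi_\ell(X_{\ell i})-\mathbb E\varphi_\ell(X_{\ell i}))$ is formed from the labelled draws.

The sum $G$ has variance one and its terms are uniformly $o(1)$. It therefore converges to $N(0,1)$ under $\mathbb P$ and, by Le Cam's third lemma, to $N(u,1)$ under $\mathbb P'$. The event $\{\bar\theta<\theta'\}$ has $\mathbb P'$-probability at most $\alpha/2$. By the Neyman–Pearson lemma, its $\mathbb P$-probability is at most $\Phi(u-z)+o(1)$. It eventually contains $\{\bar\theta\le\theta+t\sqrt V\}$. Letting $u\downarrow t$ proves (a).

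**Part (b).** Choose a sequence of points $x$ along which the ratio tends to infinity. Add to $\mu_\ell$ an atom at $x$ of mass $(e^{t/n_{\ell1}}-1)Z_{\ell1}/q_{\ell1}(x)$. This multiplies $Z_{\ell1}$ by $e^{t/n_{\ell1}}$, and each other $Z_{\ell k}$ by a factor that is at least one and tends to one.

Hence $\theta'$ tends to $\theta+t/n_{\ell1}$ from below, and $\mathbb P'\ge(1-o(1))e^{-t}\,\mathbb P$ as measures. Thus $\mathbb P(\bar\theta<\theta')\le(1+o(1))e^t\alpha/2$. Passing to the limit proves (b). ∎

## S.6 Proof of Theorem 4

We first study one link, with the notation of (2). Put

$$
A_k=\binom Mk^{-1}\sum_{|I|=k}\ \prod_{i\in I}q_1(X_i)\prod_{i\notin I}q_0(X_i),\qquad \sigma_0^2(y)=\frac{y(M-y)}M.
$$

Then $h_{\ell j}=A_{n_{\ell1}+j}$. Direct calculation gives

$$
\sigma_0^2-\sigma^2=\frac1M\sum_{i<i'}(s_i-s_{i'})^2,\qquad
v=\frac{\sigma_0^2-\sigma^2}{\sigma^2\sigma_0^2},\qquad
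\lambda'(y)=-\frac1{\sigma^2},\qquad
\vartheta'(y)=-v.\tag{E.9}
$$

Since $ds_i/d\lambda=-s_i(1-s_i)$, each of $\sigma^2$, $\sigma_0^2$ and $|s_i-s_{i'}|$ changes by a factor between $e^{-|u|}$ and $e^{|u|}$ when $\lambda$ changes by $u$. Therefore $v$ changes by a factor between $e^{-4|u|}$ and $e^{4|u|}$, and $\sigma^2$ is $1$-Lipschitz as a function of $y$. Also, $\sigma^2$ tends to zero at both ends of the range of $y$. It follows that $\lambda(y)$ exists whenever $|y-k|<\sigma^2(k)$, and

$$
|\lambda(y)-\lambda(k)|\le\frac{|y-k|}{\sigma^2(k)-|y-k|}.\tag{E.10}
$$

The next lemma refines the theorem of Darroch (1964), which states that every mode of a sum of independent Bernoulli variables is at distance less than one from its mean. The identity in the proof is of the kind used by Ehm (1991) for binomial approximation.

**Lemma S.2.** *If $k$ is an integer and $\sigma^2(k)\ge20$, then $|\log(A_{k+1}/A_k)-\vartheta(k)|\le4v(k)$.*

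*Proof.* Evaluate everything at $\lambda=\lambda(k)$. Let $P$ be the mass function of a sum of independent Bernoulli$(s_i)$ variables, so that $P(l)\propto\binom MlA_le^{-\lambda l}$. Let $P_i$ and $P_{ii'}$ be the mass functions with one or two summands omitted. All of these are log-concave.

At $\lambda(k+2)$, the mean of $P_{ii'}$ would be at least $k$. At $\lambda(k-2)$, it would be at most $k-2$. By Darroch's theorem, for $l\in\{k-1,k\}$ the ratio $P_{ii'}(l)/P_{ii'}(l-1)$ would be at least one in the first case and at most one in the second. Changing $\lambda$ by $u$ multiplies this ratio by $e^{-u}$. By (E.10), at $\lambda(k)$ both ratios therefore lie in $[e^{-\eta},e^\eta]$, where $\eta=2/(\sigma^2-2)$.

Since $P(k)$ is a convex combination of $P_{ii'}(k-2)$, $P_{ii'}(k-1)$ and $P_{ii'}(k)$, we obtain

$$
|P_{ii'}(k)-P_{ii'}(k-1)|\le e^\eta(e^\eta-1)P(k).\tag{E.11}
$$

Let $\bar s=k/M$. Counting successes and failures gives

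$$
(k+1)P(k+1)=\sum_is_iP_i(k),\qquad (M-k)P(k)=\sum_i(1-s_i)P_i(k).
$$

Consequently,

$$
\begin{aligned}
(1-\bar s)(k+1)P(k+1)-\bar s(M-k)P(k)
&=\frac1M\sum_{i<i'}(s_i-s_{i'})\big(P_i(k)-P_{i'}(k)\big)\\
&=\frac1M\sum_{i<i'}(s_i-s_{i'})^2\big(P_{ii'}(k)-P_{ii'}(k-1)\big).
\end{aligned}
$$

Divide by $\bar s(M-k)P(k)=\sigma_0^2P(k)$. By (E.9) and (E.11),

$$
\Big|\frac{A_{k+1}}{A_k}e^{-\vartheta(k)}-1\Big|\le e^\eta(e^\eta-1)\sigma^2v\le3v.
$$

Since $v\le1/20$, taking logarithms finishes the proof. ∎

*Proof of Theorem 4.* Implied constants below depend only on $\alpha$. Assume $\omega\le1/40$. Both shifted sizes in each link are at least $m-|J|$, so each link has $1/\sigma^2(k)\le\omega$ at $k=N_{\ell1}(J)$.

For $|y-k|\le1/(2\omega)$, we have $\sigma^2(y)\ge20$ and, by (E.10), $v(y)=v(k)(1+O(\omega|y-k|))$. Integrate $\vartheta'=-v$, apply Lemma S.2 at $k+i$, and sum over the links. This gives

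$$
R_{J+i}=\hat\Theta-i\hat V+O\big(\hat V(1+\omega i^2)\big),\qquad|i|\le\frac1{2\omega}.\tag{E.12}
$$

These indices are admissible because $1/(2\omega)\le(m-|J|)/4$. Let $A$ be a large constant depending only on $\alpha$.

*Case 1: $\hat V\le A\omega^2$.* Apply Lemma 1 with $r=\lfloor1/(2\omega)\rfloor$. By (E.12), both endpoints are within $O(\hat V/\omega+\omega)=O(A\omega)$ of $\hat\Theta$. Since $z\hat V^{1/2}\le z\sqrt A\,\omega$, the claim follows.

*Case 2: $\hat V>A\omega^2$.* Put $\tau=\hat V^{1/2}$ and $\kappa=\omega/\tau$, so that $\tau\le\kappa<A^{-1/2}$. Let $t=\hat\Theta+a\tau$ with $|a|\le z+1$. Write $f_i=\pi^t_{J+i}/\pi^t_J$ and $x_i=i\tau$. Summing (E.12) gives

$$
\log f_i=-ax_i-\frac{x_i^2}2+O\big(\kappa(|x_i|+|x_i|^3)\big),\qquad|x_i|\le\frac1{2\kappa}.
$$

For $|x_i|\le\kappa^{-1/3}$, it follows that

$$
f_i=e^{-ax_i-x_i^2/2}\Big\{1+O\big(\kappa(|x_i|+|x_i|^3)\big)\Big\}.
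$$

If $A$ is large, then $f_i\le e^{-|x_i|}$ at the two extreme indices of this range. By log-concavity and $f_0=1$, the same bound holds at all indices beyond them. These indices contribute $O(\kappa)$ to $\tau\sum_if_i$.

Comparing the remaining sums with integrals, at a cost $O(\tau)=O(\kappa)$, we obtain

$$
F(\hat\Theta+a\tau)=\frac{\int_{-\infty}^0e^{-ax-x^2/2}\,dx}{\int_{-\infty}^\infty e^{-ax-x^2/2}\,dx}+O(\kappa)=\Phi(a)+O(\kappa),
$$

uniformly for $|a|\le z+1$. The derivative of $\Phi$ is bounded below on this range. Hence, for $A$ large enough, $\hat\theta_\pm=\hat\Theta\pm z\tau+O(\kappa\tau)$. Since $\kappa\tau=\omega$, the proof is complete. ∎
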